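# The inverse problem for electrical networks on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the discrete Dirichlet-to-Neumann inverse problem on every compact oriented surface with boundary, with Lam and Pylyavskyy's universal response matrix as data. We determine which networks have the same response, which graphs are recoverable, and all fibres of the response map on critical graphs. The only non-uniqueness on a critical graph comes from permuting numerical invariants of homotopic closed medial strands. On the cylinder this proves the conjecture of Lam and Pylyavskyy, with one extra move for non-critical networks. We show that this extra move is necessary.

## 1. Introduction

### Setting

Let $S$ be a compact connected oriented surface. Fix a nonempty finite set of *nodes* on $\partial S$. A *network* is a finite graph $G$ embedded in $S$, with conductances $c(e)>0$. The nodes are vertices, they are the only points of $G\cap\partial S$, and every component of $G$ contains one. Networks are taken up to isotopy fixing $\partial S$. Faces need not be discs.

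Lift the network to the universal cover $X$, with deck group $\Gamma$, and put
$$\Delta u(x)=\sum_{e=xy}c(e)(u(x)-u(y)).$$
For a lifted node $b$, let $h_b$ be the bounded function that is $1$ at $b$, is $0$ at the other lifted nodes, and is harmonic elsewhere. The *universal response matrix* [LP] is, up to a sign convention,
$$L(b',b)=\Delta h_b(b').$$
It records the current between two nodes separately for each homotopy class of paths. On the disc it is the usual response matrix.

To draw the *medial diagram*, surround each vertex by a black disc, and stretch these discs along the edges until they touch at the midpoints. The disc of a node meets $\partial S$ in a fixed small interval. The resulting curves, continued straight through each crossing, are the *strands*. They divide $S$ into black and white *cells*. Crossings correspond to edges of $G$, and every component of the diagram meets $\partial S$.

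A network is *critical* if its lifted diagram is *lensless*: no strand is closed, no strand crosses itself, and no two strands cross twice. A critical diagram may have closed strands in $S$. Two closed strands are *parallel* if they are freely homotopic as unoriented curves. The *multiplier* $\lambda(s)$ of a closed strand is the alternating product of the conductances along it; see §2 for the convention.

The *local moves* are the star–triangle move, series and parallel reduction, and removal of a pendant edge or an empty loop. In §3 we define two more moves, each supported near a closed curve. An *R-move* exchanges the multipliers of two parallel strands. An *unwinding move* removes a crossing from a strand that runs several times around a closed curve.

### Previous results

On the disc, the inverse problem was solved by Curtis, Ingerman and Morrow [CIM] and by Colin de Verdière, Gitler and Vertigan [CGV]. Critical graphs are exactly the recoverable ones, and networks with the same response are related by local moves. Johnson [Jo] extended recovery to nonlinear conductors. Jekel [Je] formalized recovery by layer-stripping and obtained sufficient conditions for general graphs. Partial results for a punctured disc are in [ABCC].

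Lam and Pylyavskyy [LP] stated the extension to other surfaces as an open problem. Kenyon [K, §2.3] raised the same question for response matrices of flat bundles. For the cylinder, Lam and Pylyavskyy constructed the *electrical R-matrix*, which is the R-move in that case. They conjectured that:

- every network is equivalent to a critical one;
- networks with the same $L$ are related by local equivalences, and critical ones by star–triangle moves and R-matrices;
- critical networks are recoverable up to R-matrices;
- the space of matrices $L$ is a union of cells $\mathbb R_{>0}^d\times\mathbb R_{\ge0}^e$.

They proved recovery for one family of cylindrical grids, called $N(m)$. To my knowledge, the conjecture has remained open, and no classification was known on any bordered surface other than the disc.

### Results

**Theorem 1.** On every $S$ as above, the following hold.

1. **Reduction.** Every network can be made critical by local and unwinding moves. A network is critical if and only if it has the fewest edges among networks with the same $L$.
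2. **Equivalence.** Two networks have the same $L$ if and only if they are related by local moves, unwinding moves, R-moves and their inverses. For two critical networks, star–triangle moves and R-moves suffice.
3. **Recovery.** Let $G$ be critical. Then $L$ determines the multiset of multipliers in each parallel class. Every rearrangement of these multipliers within their classes is realized by exactly one conductance function on $G$ with response $L$. Thus a generic fibre has $\prod_\gamma m_\gamma!$ points, where the $m_\gamma$ are the sizes of the parallel classes.
4. **Recoverable graphs.** For any embedded $G$, all fibres of $c\mapsto L$ are finite if and only if $G$ is critical. The map is injective if and only if $G$ is critical and has no two parallel closed strands.
5. **Cells.** The space of universal response matrices, with entrywise convergence, is a disjoint union of cells. Each cell is the set of responses of a critical graph $G$, and is homeomorphic to $\mathbb R_{>0}^{|E(G)|-e}\times\mathbb R_{\ge0}^{e}$, where $e=\sum_\gamma(m_\gamma-1)$.

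Unwinding is not among the moves of [LP]. It cannot be omitted.

**Proposition 2.** There are two networks on the cylinder with the same $L$ that are not related, through positive networks, by local moves, their inverses and electrical R-matrices.

Finitely many ordinary measurements can replace $L$.

**Proposition 3.** For each embedded $G$ there is a finite cover of $S$ with the following property. Two conductance functions on $G$ have the same $L$ if and only if their lifts to this cover have the same ordinary response matrix.

The response twisted by a unitary representation $\rho$ of $\Gamma$ is $\sum_g L(b',gb)\rho(g)$, and finite covers correspond to permutation representations. So Theorem 1 also answers Kenyon's question when flat unitary bundles of arbitrary rank are allowed. We make no claim about the untwisted response on $S$ alone.

### Method

Layer-stripping cannot prove Theorem 1, because a critical network may have no boundary edge and no boundary spike. Instead we show that $L$ determines the space of discrete analytic functions on $X$, together with the subspaces supported on one side of a strand. These subspaces determine evaluation at each cell, and hence the conductances.

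Parallel strands have lifts with the same ends at infinity, so boundary supports do not distinguish them. We separate them using the action of a deck transformation, whose eigenvalues give the multipliers.

## 2. Analytic functions and local moves

**The Dirichlet problem.** Consider a graph with bounded degrees and finitely many conductance values, in which every vertex lies within bounded distance of an absorbing set. The survival probability of the killed random walk decays exponentially, uniformly in the starting point. So the Dirichlet Laplacian is invertible on $\ell^\infty$, and by symmetry on $\ell^1$. Bounded subharmonic functions satisfy the maximum principle.

In particular $h_b$ is summable, the rows of $L$ sum to zero, and every bounded harmonic function equals $\sum_bu(b)h_b$.

**Analytic functions.** At the crossing of an edge $e$, give the white corners weight $c(e)$ and the black corners weight $1/c(e)$. A complex function $F$ on a region, locally constant off the strands, is *analytic* if at every crossing
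$$F(z_2)-F(z_4)=i\omega\,\bigl(F(z_1)-F(z_3)\bigr).\tag{1}$$
Here $z_1,\dots,z_4$ are the corners in counterclockwise order, and $\omega$ is the weight of $z_2$. The equation does not depend on which corner is called $z_1$. Constants are analytic. Write $A(R)$ for the space of analytic functions on a region $R$.

Equation (1) is the usual relation between a potential $u$ on the black cells and $i$ times its harmonic conjugate on the white cells. The jump of the conjugate across a black boundary interval $\beta$ is the current $\iota(\beta)$ entering there. Thus, in the graph formed by the black cells of $R$,
$$\Delta u(z)=\sum_{\beta\text{ a boundary interval of }z}\iota(\beta).\tag{2}$$
Conversely, if $R$ is simply connected, any $u,\iota$ satisfying (2) have a conjugate, unique up to a constant. Differences of the conjugate are fluxes of the current across paths. The conjugate is bounded if $u$ and $\iota$ are summable.

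Let $W$ be the space of bounded analytic functions on $X$.

**Lemma 4.** Restriction of $W$ to $\partial X$ is injective. The space $W|_{\partial X}$ and the matrix $L$ determine each other.

*Proof.* The node values determine $u$, and one white value then determines the conjugate.

Consider a simple path between two white boundary points. The flux of $h_b$ across it is, up to sign, the sum of $L(b',b)$ over the nodes $b'$ on one side. Since $u=\sum u(b)h_b$, the matrix $L$ determines the white boundary values from the node values, up to a constant. Every point is within bounded distance of $\partial X$. So for bounded $u$, the conjugate is bounded exactly when its boundary values are. Hence $L$ determines $W|_{\partial X}$.

Conversely, $h_b$ has a bounded conjugate, whose boundary jumps are the $L(b',b)$. ∎

**Local moves.** On the diagram, the local moves remove an empty monogon, replace an empty bigon by one crossing, or flip an empty triangle. Each takes place in an embedded disc. If a triangle has corner weights $x,y,z$, the flipped triangle has weights
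$$\frac{(x,y,z)}{xy+yz+zx}\tag{3}$$
at the crossings of the same pairs of strands. This is the star–triangle formula, and we call it a *triangle move*.

A local move preserves the boundary values of analytic functions on its disc, and the interior values are linear functions of those boundary values. So it preserves $W|_{\partial X}$, and hence $L$. Triangle moves also preserve criticality.

We use the following classical facts, which go back to Steinitz; see [CIM, CGV]. They concern diagrams in a disc in which every component meets the boundary.

- **(D1)** If such a diagram is not lensless, triangle moves produce an empty monogon or bigon.
- **(D2)** Two lensless diagrams with the same pairing of endpoints are related by triangle moves and isotopy.

**Multipliers.** Orient a closed strand $s$. Define $\lambda(s)$ as the product, over its passages through crossings, of the weight of the corner behind and to the left. Opposite corners have equal weights, so the orientation does not matter.

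When $s$ runs along a side of a cell, from a corner of weight $x$ to a corner of weight $y$, these two passages contribute $y/x$ if the cell is on the left, and $x/y$ if it is on the right. By (3), triangle moves preserve all multipliers.

## 3. A normal form

### 3.1 Cables

Give $S$ a hyperbolic metric with strictly convex boundary. One can take a neighbourhood of the convex core of a surface with funnels, or a round disc if $S$ is a disc. Then $X$ is a strictly convex subset of the hyperbolic plane. Its closure in the Klein model is a closed disc. Call its boundary circle $C$. The set $\partial X$ is dense in $C$.

Fix disjoint geodesic arcs, the *cuts*, that have their endpoints in white boundary intervals and cut $S$ into a convex disc $\Pi$.

Let $Y$ be a finite set of distinct geodesics, each either a primitive closed geodesic or an arc between two strand endpoints. For each such $Y$, fix a small generic perturbation $Y^\circ$, having only double points and none on the cuts.

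A *cable* is a diagram obtained by replacing each closed curve $\gamma$ of $Y^\circ$ with $m_\gamma$ wires running along a thin immersed annulus, its *ribbon*. At double points of $Y^\circ$ the wires cross in rectangular grids. Elsewhere, adjacent wires of a ribbon may cross each other; these crossings are *internal*.

A cable without internal crossings is *standard*. We fix one thin standard diagram for each choice of $Y$ and multiplicities. It inherits the following properties from geodesics.

- **(S1)** Each lifted strand is simple, has two distinct ends on $C$, and meets each lifted cut at most once.
- **(S2)** Two lifted strands cross once if their ends interlace. Otherwise they are disjoint.
- **(S3)** Distinct lifted strands have the same pair of ends exactly when they lie in the same lifted ribbon.

In particular, standard networks are critical.

The next proof adapts the curve-shortening arguments of [HS, GS].

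**Lemma 5.** If triangle moves cannot create an empty monogon or bigon in a diagram, then they can turn it into a cable.

*Proof.* Let $\mathcal M$ be the class of diagrams reachable by triangle moves and isotopy. By (D1) and (D2), the part of such a diagram in an embedded disc, or in $\Pi$, is lensless. It may be replaced by any lensless diagram with the same pairing.

Call a member of $\mathcal M$ *tight* if it is in general position with the cuts and meets them in the fewest points. In a tight diagram, no chord of $\Pi$ returns to the cut side on which it starts. Otherwise, pushing an innermost such half-disc across the cut would remove two intersections. So each strand crosses the cuts according to the reduced word of its homotopy class. For a closed strand, this word is cyclically reduced and nonempty.

Record the intersection points as a point $x$ in a compact product of cuts. For any $x$ in this product, let $M(x)$ be the corresponding piecewise geodesic system, and let $\ell(x)$ be its length. Let $\Omega$ be the set of $x$ realized by tight diagrams. For $x\in\Omega$, small generic perturbations of the chords of $M(x)$ give members of $\mathcal M$, by (D2).

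Let $x^*$ minimize $\ell$ on $\overline\Omega$. Suppose a strand of $M(x^*)$ has a corner at a point of a cut. Take a small metric ball around that point, which is a convex disc in $S$. For $x\in\Omega$ near $x^*$, replace all strand pieces in the ball by geodesic chords, slightly perturbed. The result is a tight member of $\mathcal M$. It is shorter by an amount bounded away from zero as $x\to x^*$. Straightening it in $\Pi$ contradicts minimality.

Thus $M(x^*)$ consists of geodesics, possibly repeated or multiply covered. Let $Y$ be the underlying set of geodesics, and choose small discs around its multiple points. For $x\in\Omega$ close to $x^*$, the diagram outside these discs consists of bundles of wires running along $Y$, with internal crossings only. Inside each disc, use (D2) to make the bundles follow $Y^\circ$ and cross in grids, with the internal crossings of each bundle placed before the grids. This is a cable. ∎

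### 3.2 Moves along a ribbon

Orient a ribbon, and number its wire positions $1,\dots,m$ from right to left. Write $\sigma_j(p)$ for an internal crossing between positions $j$ and $j+1$ whose front and back corners have weight $p$. Words are read in the direction of the ribbon. Letters whose indices differ by at least two commute. Equations (1) and (3) give
$$\sigma_j(p)\sigma_j(q)=\sigma_j(p+q),\tag{4}$$
$$\sigma_j(a)\sigma_k(b)\sigma_j(c)=\sigma_k(bc/d)\,\sigma_j(d)\,\sigma_k(ab/d),\qquad d=a+c+abc,\quad |j-k|=1.\tag{5}$$
By (1), inserting or deleting a pair $\sigma_j(-p)\sigma_j(p)$ also preserves $W|_{\partial X}$. As in [LP], we use such pairs in intermediate steps. Negative letters will never take part in a triangle move.

A *transversal* is one passage of a strand across the ribbon. Let $a_j$ be the weight of the back-left corner where it crosses position $j$. A triangle move slides $\sigma_j(p)$ forward through the transversal. The triangle has weights $p,a_j,1/a_{j+1}$. By (3), the new weights are
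$$p'=\frac pq,\quad a_j'=qa_{j+1},\quad a_{j+1}'=\frac{a_j}{q},\qquad q=p\Bigl(a_j+\frac1{a_{j+1}}\Bigr)+\frac{a_j}{a_{j+1}}.\tag{6}$$
In particular, $p'<1/a_j$.

Every component of the diagram meets $\partial S$. So the ribbon has a transversal $\tau$ belonging to a different curve of $Y^\circ$. We always start words just after $\tau$. When letters slide once around the ribbon, the weights on $\tau$ are unchanged until the letters reach it. This holds even if the ribbon crosses itself.

**Lemma 6 (unwinding).** A cable with an internal crossing can be transformed into a network with fewer edges and the same $L$.

*Proof.* Gather the internal crossings of one ribbon into a word. Sliding letters around the ribbon shifts the word cyclically, with new positive weights. Shift indices so that the smallest index occurring is $1$.

We first bring the word to the form $\sigma_1\cdots\sigma_r\,w$, where $r\geq1$ and all indices in $w$ are at least $r+2$. Suppose inductively that it has this form with the indices in $w$ at least $r+1$, starting from $r=0$. By the theory of reduced words in the symmetric group, (4) and (5) let us rewrite $w$ so that $\sigma_{r+1}$ occurs at most once. If it does not occur, stop. If $w=w'\sigma_{r+1}w''$, commute $w'$ to the beginning and shift it cyclically to the end. This increases $r$.

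Put $U(p)=\sigma_1(p_1)\cdots\sigma_r(p_r)$, so the word is $U(t)w$. For $p\in\mathbb R_{>0}^r$, insert cancelling pairs to obtain
$$U(t)\,U(p)^{-1}\,w\,U(p).$$
Slide the last factor once around the ribbon, obtaining
$$U(\varphi)\,U(t)\,U(p)^{-1}\,w.$$
Here $\varphi=\varphi(p)$ is positive and continuous. The letters pass $\tau$ in the order $\sigma_r,\dots,\sigma_1$, so $a_j$ still has its original value when $\sigma_j$ passes. By (6), $\varphi_j\le K$ for a constant $K$ independent of $p$.

Applying (5) successively, and then (4), gives
$$U(\varphi)U(t)=\sigma_2(*)\cdots\sigma_r(*)\,U(\psi),$$
where the starred weights are positive. With $q_1=\varphi_1$ and $\varphi_{r+1}=0$, the recursion is
$$\psi_j=q_j+t_j+q_j\varphi_{j+1}t_j,\qquad q_{j+1}=q_j\varphi_{j+1}/\psi_j\le K.$$
Hence $p\mapsto\psi$ maps the box $\prod_j[t_j,\ K+t_j+K^2t_j]$ continuously into itself. By Brouwer's theorem it has a fixed point. For that $p$, the factors $U(\psi)U(p)^{-1}$ cancel.

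We are left with positive weights and one crossing fewer. The result is again the diagram of a network: the cells outside the ribbon are unchanged, those inside are discs, and every wire still crosses $\tau$. ∎

The passage from $U(t)w$ to $\sigma_2(*)\cdots\sigma_r(*)w$, with the accompanying changes on the transversals, is the *unwinding move*.

**Lemma 7 (R-move).** In a standard network, the multipliers of two adjacent strands of a ribbon can be exchanged without changing the diagram, $L$, or any other multiplier.

*Proof.* Call the multipliers $\lambda_j$ and $\lambda_{j+1}$. If they are equal, do nothing. Otherwise, reversing the ribbon if necessary, assume $\lambda_{j+1}>\lambda_j$.

Insert $\sigma_j(-p)\sigma_j(p)$ and slide the positive letter around the ribbon. It returns with a weight $\varphi(p)$ that is continuous and bounded. As $p\to0$, the changes to the weights in (6) tend to zero. So
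$$\varphi(p)/p\longrightarrow\prod_{\text{transversals}}a_{j+1}/a_j=\lambda_{j+1}/\lambda_j>1.$$
Hence $\varphi(p)=p$ for some $p>0$, and the two letters cancel.

In this process the two strands have exchanged positions. The insertion and the cancellation each multiply their multipliers by $-1$, and triangle moves preserve all multipliers. ∎

Call a standard network *sorted* if $\lambda_1\ge\dots\ge\lambda_m$ in every ribbon, for fixed orientations of the ribbons. R-moves turn any standard network into a sorted one.

**Proposition 8.** Local and unwinding moves turn any network into a standard one, through a sequence of diagrams independent of the conductances. If the network is critical, only triangle moves are used. Otherwise the number of edges strictly decreases.

*Proof.* Use Lemmas 5 and 6 and induction on the number of edges.

A critical diagram has no empty monogon or bigon. A critical cable has no internal crossing, since that crossing would lift to infinitely many crossings among the finitely many strands of one lifted ribbon. So only triangle moves occur in the critical case. Conversely, if only triangle moves occur, the original network was critical. ∎

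## 4. Continuation in a disc

In this section the diagram is a lensless system of $n$ chords in a disc $D$, with positive weights.

**Lemma 9.** Suppose every chord has an endpoint on a boundary arc $\alpha$. Then an analytic function vanishing along $\alpha$ is zero.

*Proof.* The assertion is invariant under triangle moves. By (D2), we may take $D=\{x^2\le y\le1\}$, with $\alpha$ the parabola and the chords straight, generic and non-horizontal.

Order the cells by the heights of their lowest points. A cell that does not meet $\alpha$ has its lowest point at a crossing. The other three cells at that crossing reach lower. So (1) gives the result by induction. ∎

Two cells are *adjacent* if they share a strand segment, and connectedness of sets of cells refers to this relation. We will use one immediate consequence of (1). If $F$ vanishes along one side of a stretch of a strand, then its values along the other side are either all zero or all nonzero.

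The next lemma is a linear form of the convexity principle for harmonic continuation in [Jo].

**Lemma 10.**

(a) For each side $H$ of a chord, there is an analytic $F_H$ that vanishes outside $H$ and is nonzero on every cell of $H$ along the chord.

(b) Let $Z$ be a nonempty connected set of cells. For any choices in (a), the $F_H$ with $H\cap Z=\varnothing$ form a basis of the analytic functions vanishing on $Z$.

*Proof.* Say that a chord *splits* $Z$ if $Z$ has cells on both sides of it.

*Claim.* Suppose $z\in Z$ is adjacent to $z'$ across a chord $s$ that splits $Z$. Then $F|_Z=0$ implies $F(z')=0$.

To see this, start on the segment of $s$ between $z$ and $z'$. Follow a simple path through $z$ and other cells of $Z$ towards a cell of $Z$ on the other side of $s$. Stop when the path first returns to $s$. The path and a segment of $s$ bound a disc. No chord of this smaller disc has both ends on $s$. By Lemma 9, $F$ vanishes on it. On the other side of the segment, $F$ vanishes at the last cell, which belongs to $Z$. So it vanishes at $z'$. This proves the claim.

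Suppose $k$ chords do not split $Z$. Enlarge $Z$ to the set of all cells, one adjacent cell at a time. At exactly $k$ steps a new chord starts to split the set. Call the cells added at those steps $z_1,\dots,z_k$. By the claim, the map
$$\{F:F|_Z=0\}\to\mathbb C^k,\qquad F\mapsto(F(z_1),\dots,F(z_k))\tag{7}$$
is injective.

Growing $Z$ from a single cell shows in the same way that restriction to $Z$ has rank at most $1+n-k$. The number of cells is $1+n$ plus the number of crossings, so $\dim A(D)\ge n+1$. Therefore (7) is bijective.

For (a), take $Z$ to be the set of cells outside $H$, and choose $F$ with $F(z_1)\ne0$. For (b), the $k$ functions $F_H$ have a triangular matrix under (7), with nonzero diagonal. ∎

## 5. Continuation from infinity

Fix a standard network. The lifted cuts divide $X$ into copies of $\Pi$, arranged in a tree. A *window* $D$ is a finite connected union of these tiles, and its *sides* are the lifted cuts on its frontier. By (S1) and (S2), each strand meets $D$ in at most one chord, and §4 applies to $D$.

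Beyond each side $a$ lies an infinite closed region $B$, which we call a *branch*. A cell of $B$ meets $a$ in at most one interval. Otherwise an arc in that cell would trap a strand and force it to cross $a$ twice.

The next lemma says that boundary measurements in a branch can both detect and prescribe all values on its side. The $K_{3,3}$ argument is adapted from van der Holst [H].

**Lemma 11.**

(a) A bounded analytic function on $B$ that vanishes on $B\cap\partial X$ is zero.

(b) Any assignment of values to the intervals into which the strands divide $a$ extends to a bounded analytic function on $B$.

*Proof.* Consider the graph of black cells of $B$. Its *nodes* are the cells meeting $\partial X$. Its *ports* are the finitely many cells meeting $a$. A cell can be both. There is a constant $d$ such that every vertex is within distance $d$ of a node or a port.

(a) Let $u$ be the real or imaginary part of the potential. It vanishes at the nodes. By (2), $\Delta u=0$ at every vertex that is not a port, including such nodes.

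We first show that $u$ has finite support. By the maximum principle, each component of $\{u>0\}$ or $\{u<0\}$ contains a port. So there are finitely many such components.

Suppose the support is infinite. For each vertex $x$ of the support at distance greater than $d$ from the ports, choose a path of length at most $d$ from a node to $x$. Let $z$ be the first vertex on the path that has a neighbour in the support. Then $u(z)=0=\Delta u(z)$, so $z$ has both a positive and a negative neighbour.

Infinitely many vertices $z$ arise in this way. So three of them, $z_1,z_2,z_3$, are adjacent to the same positive component $P_+$ and the same negative component $P_-$.

Add a vertex outside $X$ joined to all the nodes. The graph remains planar. Let $P_0$ consist of this vertex and the parts of the three paths strictly before the $z_j$. It is connected, and contains no vertex in or adjacent to the support. Thus $P_0,P_+,P_-$ and $z_1,z_2,z_3$ give a $K_{3,3}$ minor, a contradiction.

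So the potential has finite support. Take a large window $D\subset B$ having $a$ as a side. The potential vanishes on the branch beyond any other side $a'$ of $D$. By (2) on that branch, no current enters through any black interval of $a'$. So the white values along $a'$ are equal, and they are zero at its ends. The function therefore vanishes on $\partial D\setminus a$. No chord has both ends on $a$, so Lemma 9 shows that it vanishes on $D$. Such windows exhaust $B$.

(b) Prescribing the values on $a$ amounts to prescribing the potential and the entering current at each port, together with the additive constant of the conjugate. At a port that is also a node, any current through $a$ can be balanced through $\partial X$.

Let $Q$ be the set of ports that are not nodes. Solve the Dirichlet problem on $B$ with all ports and nodes as boundary. For a node $b$ that is not a port, let $g_b$ be the solution with boundary data $\delta_b$. It suffices to show that the vectors $\Delta g_b|_Q$ span $\mathbb R^Q$. Indeed, we can then correct the currents of any solution with the required port potentials and finitely supported boundary data. The resulting potential is summable, so its conjugate is bounded.

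Suppose $\psi\in\mathbb R^Q$ is orthogonal to all these vectors. Let $u$ be the solution equal to $\psi$ on $Q$ and zero at the nodes. By Green's identity,
$$\Delta u(b)=\sum_{q\in Q}\psi(q)\Delta g_b(q)=0$$
at every node $b$ that is not a port. So (2) can be satisfied with no current through $\partial X$.

Since $u$ is summable, its flux across any path between white points of $B\cap\partial X$ is zero. Its conjugate can therefore be chosen to vanish on $B\cap\partial X$. Part (a) gives $\psi=0$. ∎

## 6. The response determines the diagram

Consider two standard networks with the same $L$, and use primes for the second. Lemma 4 gives an isomorphism $T:W\to W'$ that preserves boundary values. It commutes with $\Gamma$ and fixes the constant $1$.

A *test arc* is a proper closed arc $I\subset C$ whose endpoints lie in $\partial X$ and are not strand ends. A window $D$ is *adapted* to $I$ if these endpoints lie in $D$ but not on its sides. Replacing the boundary of each branch by its side then turns $I$ into an arc $I_D\subset\partial D$. Put
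$$W(I)=\{F\in W:F=0\text{ on }\partial X\setminus I\},$$
$$A(D;I)=\{F\in A(D):F=0\text{ on }\partial D\setminus I_D\}.$$

**Lemma 12.** For every window $D$, restriction $W\to A(D)$ is onto, and $T$ induces an isomorphism $T_D:A(D)\to A'(D)$. If $D$ is adapted to $I$, then $T_DA(D;I)=A'(D;I)$.

*Proof.* Surjectivity follows from Lemma 11(b). Moreover,
$$W(I)|_D=A(D;I).\tag{8}$$
Indeed, by Lemma 11(a), a member of $W(I)$ vanishes on all branches outside $I$. Conversely, a member of $A(D;I)$ extends by zero to those branches, and by Lemma 11(b) to the others.

The kernel of $W\to A(D)$ is the sum, over the sides $a$, of the spaces $W_a$ of bounded analytic functions supported in the branch beyond $a$. Take a test arc $I$ only slightly larger than the boundary arc of this branch. Lemma 9 gives $A(D;I)=0$, so $W_a=W(I)$.

Thus the kernel is defined by boundary values, and $T$ maps it onto the corresponding kernel in $W'$. So $T_D$ exists, and (8) gives the last assertion. ∎

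**Proposition 13.** Two standard networks with the same $L$ have the same diagram.

*Proof.* Let $I_1,I_2,I_3$ be consecutive test arcs whose union is not all of $C$, and take a window $D$ adapted to them. By Lemma 10, $d(I)=\dim A(D;I)$ is the number of chords with both ends in $I_D$. Hence
$$d(I_1\cup I_2\cup I_3)-d(I_1\cup I_2)-d(I_2\cup I_3)+d(I_2)$$
is the number of lifted strands joining $I_1$ to $I_3$. Every such strand meets $D$, since it cannot lie in a single branch.

By Lemma 12, this finite number is the same for both networks. Since $\partial X$ is dense in $C$, we can shrink $I_1$ and $I_3$ around any two distinct points of $C$. So each pair of ends occurs with the same multiplicity in both diagrams. These data determine $Y$ and the $m_\gamma$. ∎

## 7. The response and the multipliers determine the conductances

The two networks now share a diagram. Give $A=A(X)$ the topology of pointwise convergence; no growth condition is imposed. It is the inverse limit of the spaces $A(D)$. So the maps $T_D$ extend $T$ to a $\Gamma$-equivariant linear homeomorphism $T:A\to A'$.

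A *half-plane* $H$ is one side of a lifted strand. Write $\partial H\subset C$ for its closed boundary arc, and $A_H\subset A$ for the functions vanishing outside $H$.

**Lemma 14.**

(a) Each $A_H$ contains a function $F_H$ that is nonzero on every cell of $H$ along its strand.

(b) For a nonempty connected set $Z$ of cells, the functions vanishing on $Z$ form the closed span of the $A_H$ with $H\cap Z=\varnothing$.

*Proof.* (a) Fix a cell of $H$ along the strand. On each large window, consider the analytic functions that vanish outside $H$ and equal $1$ on this cell. By Lemma 10 they form a nonempty finite-dimensional affine space. Images in an inverse system of such spaces stabilize, so its inverse limit is nonempty.

(b) Let $F|_Z=0$, and let $D_0$ be a window meeting $Z$. From a point of $D_0$, draw finitely many paths through cells of $Z$ that reach both sides of every strand that meets $D_0$ and splits $Z$. Let $D\supset D_0$ be a window containing these paths.

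By Lemma 10, $F|_D$ is a combination of functions $F_H|_D$ with $H$ disjoint from the paths. If such an $H$ meets $D_0$, then its strand meets $D_0$, and so $H\cap Z=\varnothing$. The other terms vanish on $D_0$. Thus $F$ agrees on $D_0$ with a member of the stated span. The reverse inclusion is clear. ∎

Call $H$ *maximal* if it is the largest half-plane with boundary arc $\partial H$. By (S2) and (S3), if $H$ is maximal and $\partial H^*\subset\partial H$, then $H^*\subset H$. Both sides of a lifted arc strand are maximal.

**Lemma 15.** If $H$ is maximal, then $TA_H=A'_H$.

*Proof.* By Lemma 12, it suffices to prove the following characterization. A function $F$ lies in $A_H$ if and only if $F|_D\in A(D;I)$ for every test arc $I$ containing $\partial H$ in its interior and every adapted $D$.

Necessity holds because $\partial D\setminus I_D$ lies outside $H$.

For sufficiency, let $z$ be a cell outside $H$. Fix a point $x\in\partial X\setminus\partial H$ that is not a strand end. Only finitely many half-planes contain $z$ but not $x$. By maximality, none of their boundary arcs is contained in $\partial H$. So we can choose $I$ that avoids $x$ and contains none of those arcs.

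Now no half-plane with boundary arc in $I$ contains $z$. Take an adapted window $D$ meeting $z$. By Lemma 10, $F|_D$ is a combination of the $F_{H^*}$ with $\partial H^*\subset I$. Hence $F(z)=0$. ∎

**Proposition 16.** Two standard networks with the same $L$ have the same multiset of multipliers in each ribbon. If their multipliers agree strand by strand, their conductances are equal.

*Proof.* **Step 1: a finite-dimensional space for each ribbon.** Fix an oriented lifted ribbon with strands $s_1,\dots,s_m$. Let $H_1\supset\dots\supset H_m$ be their left sides. Then $H_1$ is maximal.

Let $A_0$ be the closed span of the $A_H$ with $\partial H\subsetneq\partial H_1$. It suffices to use maximal $H$ in this definition, so $TA_0=A_0'$ by Lemma 15.

Between two consecutive transversals, let $z_j$ be the cell immediately to the left of $s_j$. Call $z_1,\dots,z_m$ a *column*. We claim that $A_0$ is the kernel of
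$$A_{H_1}\to\mathbb C^m,\qquad F\mapsto(F(z_1),\dots,F(z_m)).\tag{9}$$
A half-plane with $\partial H\subsetneq\partial H_1$ lies in $H_m$ and contains no cell along $s_m$. This gives one inclusion. For the other, apply Lemma 14(b) to the column together with all cells outside $H_1$. A half-plane missing this set lies in $H_1$ and is none of the $H_j$. So its boundary arc is strictly smaller than $\partial H_1$.

The functions $F_{H_j}$ show that (9) is onto. Thus
$$V=A_{H_1}/A_0\cong\mathbb C^m,$$
and $V_j=A_{H_j}/A_0$ is the subspace on which the first $j-1$ coordinates vanish.

Let $g\in\Gamma$ translate the ribbon forward by one period. It acts on $V$ by $F\mapsto F\circ g$ and preserves each $V_j$. The map $T$ induces an isomorphism $V\to V'$ that commutes with $g$.

**Step 2: the action of $g$.** Let $x_j$ and $y_j$ be the values of $F\in A_{H_1}$ on the columns just before and just after a transversal, and put $x_0=y_0=0$. Equation (1) reads
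$$x_j-y_{j-1}=ia_j(y_j-x_{j-1}).$$
Substituting $x_j=i^j\xi_j$ and $y_j=i^{j-1}\eta_j$ gives
$$\eta_j=\xi_{j-1}+\frac{\xi_j+\eta_{j-1}}{a_j}.$$
So $\xi\mapsto\eta$ is lower triangular, with diagonal entries $1/a_j$ and positive entries just below the diagonal.

If one period contains $k$ transversals, then $g$ acts as $i^{-k}M$. Here $M$ is lower triangular, with diagonal $\lambda_1^{-1},\dots,\lambda_m^{-1}$ and positive subdiagonal. Comparing the spectra on $V$ and $V'$ proves the first assertion.

**Step 3: each eigenvalue has one Jordan block.** First suppose the network is sorted. An eigenvalue $\mu$ of $M$ then occupies consecutive positions $p,\dots,q$. Its generalized eigenspace is isomorphic to $V_p/V_{q+1}$, where $V_{m+1}=0$. On this quotient, $M-\mu$ is strictly triangular with nonzero subdiagonal. So it has a single Jordan block.

Every standard network has the same $L$ as a sorted one, by Lemma 7. By Step 1, the conclusion therefore holds for every standard network.

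For such an operator, an invariant subspace is determined by the characteristic polynomial of the restriction to it. If the multipliers of our two networks agree strand by strand, it follows that $TV_j=V_j'$. Hence $TA_{H_j}=A'_{H_j}$. Applying this to both orientations of every lifted ribbon, and using Lemma 15 for arc strands, we get
$$TA_H=A'_H\quad\text{for every half-plane }H.$$

**Step 4: the conductances.** Apply Lemma 14(b) to a single cell $z$. It shows that $F(z)=0$ implies $(TF)(z)=0$. Since $T1=1$, we get $(TF)(z)=F(z)$ for all $F$ and $z$. Thus $A=A'$.

At any crossing, take $F_H$ for a side $H$ of one of the two strands. It satisfies (1) for both networks, and both differences in (1) are nonzero. So the weights at that crossing agree. ∎

## 8. Proof of Theorem 1

**Part 1.** Proposition 8 gives the reduction. It preserves the number of edges exactly when the network is critical. By Proposition 13, all standard networks with a given $L$ have the same number of edges.

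**Part 2.** All the moves preserve $L$. Conversely, transform two networks with the same $L$ into sorted standard networks. These are equal by Propositions 13 and 16. For critical networks, only triangle moves and R-moves were used.

**Part 3.** Fix triangle moves from $G$ to a standard graph. They give a bijection of conductance functions that preserves $L$ and the multipliers. Lemma 7 gives existence, and Proposition 16 gives uniqueness.

For the generic count, we check that the $\log\lambda(s)$ are linearly independent forms in the $\log c(e)$. Each crossing contributes with opposite signs to its two strands. In a linear relation, give the arc strands coefficient zero. Strands that cross must then have equal coefficients. Every component of the diagram contains an arc strand, so all coefficients vanish. In particular, generic multipliers are distinct.

**Part 4.** The critical case follows from Part 3. If $G$ is not critical, Proposition 8 transforms every network on $G$ into a network on one fixed graph $G_0$ with fewer edges, by a fixed sequence of types of moves. The relation between initial and final conductances is semialgebraic. It projects onto $\mathbb R_{>0}^{E(G)}$, so its dimension exceeds $|E(G_0)|$. Hence infinitely many networks on $G$ lead to the same network on $G_0$, and they have the same $L$.

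**Part 5.** Each $L$ comes from exactly one sorted standard network. By the linear independence in Part 3, the sorted conductance functions on a standard graph $G$ form a space homeomorphic to $\mathbb R_{>0}^{|E(G)|-e}\times\mathbb R_{\ge0}^e$. The response map on this space is continuous and injective. It remains to prove that its inverse is continuous.

Suppose $L(c_n)\to L(c)$, with $c_n$ and $c$ sorted. Pass to a subsequence on which $c_n\to c_\infty\in[0,\infty]^{E(G)}$. It suffices to exclude the values $0$ and $\infty$, since injectivity then gives $c_\infty=c$.

Delete the edges with limit $0$, and then the components without nodes. Call the result $G_1$. For real, finitely supported node data $\phi$, the number $\langle\phi,L(c_n)\phi\rangle$ is the least energy of an $\ell^2$ extension of $\phi$.

These minima converge to the least $c_\infty$-energy on the lift of $G_1$, taken over $\ell^2$ extensions that are constant along edges of infinite conductance. For the upper bound, extend such a function by zero. For the lower bound, bounded energy controls the $\ell^2$ norm on the lift of $G_1$, because every vertex is within bounded distance of a node. We can therefore take a weak limit of minimizers and apply Fatou's lemma.

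Call a component of the lifted edges of infinite conductance a *cluster*. The limiting energies are finite, so no cluster contains two nodes, and no infinite cluster contains a node. An infinite cluster is held at potential zero by the $\ell^2$ condition. If one existed, some node at unit potential would send positive current into such a cluster. The corresponding row of $L(c)$ would then have nonzero sum, which is impossible.

So all clusters are finite. They project injectively to $S$, because $\Gamma$ is torsion-free. Contracting them gives a network on $S$ with response $L(c)$. If any limit was $0$ or $\infty$, this network has fewer edges than $G$, contradicting Part 1. ∎

## 9. Proofs of Propositions 2 and 3

*Proof of Proposition 2.* In the strip $[0,2]\times\mathbb R$, take nodes $x_k=(0,2k)$ and $y_k=(2,2k)$, and interior vertices $v_k=(1,2k+1)$. Join $v_k$ to $x_k$ and $y_k$ with conductance $\alpha$, and to $x_{k+1}$ and $y_{k+1}$ with conductance $\beta$. Join $x_k$ to $y_k$ with conductance $t$, omitting this edge if $t=0$. The quotient by $k\mapsto k+1$ is a network on the cylinder.

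Eliminate the $v_k$. Each of the pairs $x_kx_{k+1}$, $y_ky_{k+1}$, $x_ky_{k+1}$, $x_{k+1}y_k$ gets conductance $\alpha\beta/(2\alpha+2\beta)$. The pair $x_ky_k$ gets $t+(\alpha^2+\beta^2)/(2\alpha+2\beta)$. These numbers are $1/4$ and $3/2$ for both
$$(\alpha,\beta,t)=(1,1,1)\qquad\text{and}\qquad(\alpha,\beta,t)=(2+\sqrt2,\ 2-\sqrt2,\ 0).$$
So these two networks have the same $L$. The second is critical, since its lifted diagram is a rectangular grid.

Suppose a sequence of the stated moves led from the first network to the second. Local moves are rational over $\mathbb Q$. So is the electrical R-matrix, by its explicit subtraction-free formula in [LP]. Each inverse reduction introduces one free parameter ranging over an open interval.

The final conductances are therefore rational functions over $\mathbb Q$ of these parameters. By Theorem 1(3) they take only finitely many values, so they are locally constant. Choosing nearby rational parameters shows that they are rational. But $2+\sqrt2$ is irrational. ∎

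*Proof of Proposition 3.* The free group $\Gamma$ has a decreasing sequence of finite-index normal subgroups $\Gamma_n$ with trivial intersection. The ordinary response matrix on $X/\Gamma_n$ has entries
$$L_n(b',b)=\sum_{g\in\Gamma_n}L(b',gb).$$
Thus $L_{n+1}$ determines $L_n$. By summability, $L_n(b',b)\to L(b',b)$.

The entries of $L_n$ are rational functions of the conductances. So the conditions $L_n(c)=L_n(c')$ define a decreasing sequence of algebraic subsets of the positive orthant. Their intersection is $\{L(c)=L(c')\}$. By Hilbert's basis theorem the sequence stabilizes, and any sufficiently large $n$ gives the required cover. ∎
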